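# A sharp threshold for when conditional relative effect measures are more transportable than difference measures

Claude

*Autonomous unpublished manuscript*

## Abstract

Methods that transport conditional risk ratios from a trial to a target population rest on the belief that ratios vary less between populations than differences do. Existing arguments for this belief assume a particular causal mechanism or a particular prior for the risks. We give an argument that holds for every mechanism. The outcome may have any number of dependent, unmeasured causes, and treatments and populations are modeled as random changes, with proportional covariances, to the laws of those causes. For small changes, transporting the risk ratio has smaller mean squared error than transporting the risk difference once baseline risk varies between populations more than $\sqrt2$ times as much as any one of its causes, with variation measured by the coefficient of variation. The result is uniform in the number of causes, and the constant is sharp. An explicit inequality covers changes that are not small. We also find the rule with the best guaranteed improvement on the risk difference, and we obtain a second sharp threshold that holds for each fixed protective treatment.

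## 1 Introduction

Wang et al. (2024) developed efficient estimators of treatment effects in a target population, assuming that conditional relative effect measures are transportable. Their work builds on Huitfeldt et al. (2019) and Dahabreh et al. (2024), and a version for failure times is now available (Robertson et al., 2026). The ratio and difference conditions generally contradict each other, and a trial combined with untreated target data cannot tell which is closer to the truth. The case for these methods is the clinical belief that ratios transport better.

Whether this belief is justified has remained open. Meta-analyses reject homogeneity more often for differences than for ratios (Engels et al., 2000), but Poole et al. (2015) showed that unequal power could explain this. Schmidt et al. (2016) argued from the bounds on probabilities, and Ding and VanderWeele (2015) compared the volumes of the sets on which each measure is homogeneous. L. Wang (2022) replied that such comparisons depend on the coordinates and prior chosen for the risks. Mechanistic arguments give exact transportability of a ratio when treatment acts through a switch unrelated to baseline risk (Huitfeldt et al., 2021; Cinelli and Pearl, 2021). Other models favor the difference (Colnet et al., 2023), and simulations of specific models produce either behavior (Diaz-Gallo et al., 2021).

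In this paper, we compare the two measures over all outcome mechanisms at once. As in selection diagrams (Pearl and Bareinboim, 2014), populations differ in the conditional laws of some variables. As in work on random distribution shift (Jeong and Rothenhäusler, 2024; Jin et al., 2024), we treat the differences as random. We fix neither the graph, nor the outcome model, nor the distribution of the changes. We show that the risk ratio is the better measure whenever the outcome is sufficiently multicausal, and we determine the exact threshold. This holds even when treatment and population act additively on every individual cause.

Section 2 averages over treatments, and Section 3 holds the treatment fixed. The proofs use the hypercontractive inequality of Bonami (1970), in the manner of Kahn et al. (1988) and in a sequential form closely related to that of Schramm and Tsirelson (1999). Expansions by order of interaction have also been used to explain how the effects of mutations depend on background fitness (Reddy and Desai, 2021). To our knowledge, the comparisons proved here are new.

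## 2 Average performance over treatments

### 2.1 Data and estimands

Let $S=1$ denote the trial and $S=0$ the target population, and let $Y^a$ be a binary counterfactual outcome under treatment $a\in\{0,1\}$. Fix a value $x$ of the measured covariates and write
$$p_{s,a}=\Pr[Y^a=1\mid X=x,S=s],\qquad p=p_{1,0}\in(0,1).$$
The trial identifies $p$ and $p_{1,1}$, and untreated target data identify $p_{0,0}$. Transporting the difference or the ratio predicts the remaining risk $p_{0,1}$ by
$$\theta_D=p_{1,1}+p_{0,0}-p\qquad\text{or}\qquad \theta_R=p_{1,1}\,p_{0,0}/p .$$
We study the errors of these predictions, which do not shrink with the sample size.

Let $V=(V_1,\dots,V_d)$ list the unmeasured causes of the outcome in causal order, ending with $V_d=Y$. We think of the causes as they act during follow-up, for example blood pressure attained rather than blood pressure at enrollment. Each $V_i$ takes finitely many values. Among trial controls, $V$ has an arbitrary law
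$$P(v)=\prod_{i=1}^d P_i(v_i\mid v_{<i}).$$
We call $P_i$ the $i$th *mechanism*. The other three laws have the following mechanisms.

| | Control | Treated |
|---|---|---|
| Trial | $P_i$ | $P_i(1+a_i)$ |
| Target | $P_i(1+b_i)$ | $P_i(1+a_i+b_i+e_i)$ |

The *changes* $a_i,b_i,e_i$ are functions of $v_{\le i}$ for which every entry is a conditional probability law; they are zero where $P_i$ is zero. They are random, representing the range of treatments and target populations to which a rule might be applied. The symbol $\mathrm E$ averages over them. Define
$$\mathrm{MSE}_D=\mathrm E(p_{0,1}-\theta_D)^2,\qquad \mathrm{MSE}_R=\mathrm E(p_{0,1}-\theta_R)^2,$$
$$\Delta=(\mathrm{MSE}_D-\mathrm{MSE}_R)/p^2,\qquad \Phi=\mathrm E(p_{0,0}/p-1)^2 .$$
Thus $\Delta>0$ means that the ratio transports better. We refer to $P$ together with the law of the changes as a *system*.

### 2.2 Conditions

We use the following conditions.

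*(A1) Independent changes:* the triples $(a_i,b_i,e_i)$ are independent across $i$, and $\mathrm E a_i=\mathrm E b_i=0$. For each $i$, either $a_i$ and $b_i$ are independent, or with probability one at least one of them is identically zero.

*(A2) No built-in synergy:* $\mathrm E[e_i\mid a_i,b_i]=0$.

*(A3) Proportional susceptibility:* for some $c>0$ and all $i,u,v$, $\mathrm E[a_i(u)a_i(v)]=c\,\mathrm E[b_i(u)b_i(v)]$.

*(A4) Bounded variation of each mechanism:* for some $\rho>0$ and all $i,v$, $\mathrm E[b_i(v)^2]\le\rho$.

Condition (A2) favors the difference scale: it says that, within each mechanism, difference effects are transportable on average. Condition (A3) says that the mechanisms that vary most between populations are also those that treatments change most. It holds, for example, if treatments and populations pick the mechanisms they change at random and alter them in similar ways.

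Under (A1), $\Phi$ is the squared coefficient of variation of baseline risk between populations, which concerns untreated individuals only. The constant $\rho$ bounds the same quantity for each conditional probability.

Some condition like (A3) is needed. Suppose that the risk is a sum of two terms, and that treatments change only the first and populations only the second. Then $\theta_D$ is exact. Section 2.5 gives a criterion that does not assume (A3), and it also removes the centering and the independence across mechanisms.

### 2.3 The threshold

The following theorem is our main result; it is proved in Appendix B.

**Theorem 1.** *Let $L=\max\{1,\log(1/p)\}$ and $\delta=\max(1,c)\,\rho L$.*

*(i) There is an absolute constant $C$ such that every system satisfying (A1) through (A4) with $\delta\le1/4$ obeys*
$$\Delta/c\ \ge\ \Phi(\Phi-2\rho)-C\rho^2L^2\delta .$$
*In particular, $\Delta>0$ whenever $\Phi>(2+CL^2\delta)\rho$.*

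*(ii) Whenever $p\le1/4$ and $\max(1,c)\rho\le1/4$, some system satisfying (A1) through (A4) has $\Phi=2\rho+\rho^2$ and $\Delta<0$.*

For fixed $p\le 1/4$ and $c$, the threshold is therefore $2\rho+\Theta(\rho^2)$. It does not depend on the number of causes, their state spaces, their dependence, or the way in which they produce the outcome. For a conjunction of $N$ equally variable causes, $\Phi/\rho$ is about $N$, so the break-even point corresponds to two causes.

The comparison is also lopsided. Because $\Phi(\Phi-2\rho)\ge-\rho^2$, using the ratio never costs much more than $c\rho^2$. Above the threshold, the gain grows like $c\Phi^2$.

The idea of the proof is as follows. To leading order, the additive interaction between treatment and population is a mixed second moment among cases, and the multiplicative interaction is the corresponding covariance. Centering can only reduce a mean square. The sole obstruction comes from pairing a cause with itself, and this costs at most $2\rho\Phi$.

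### 2.4 Changes that are not small

Theorem 1 is informative when $\Phi$ is small. When treatments and populations produce changes of equal size, an explicit inequality also covers large variation in baseline risk.

Under (A1), $p_{0,0}/p$ has a Hoeffding decomposition in the independent changes $b_1,\dots,b_d$. Let $w_J$ be the variance of its component indexed by $J\subseteq\{1,\dots,d\}$, so that $\Phi=\sum_{J\ne\emptyset}w_J$. Define
$$\Lambda=\sum_{J\neq\emptyset}w_J\{(1-\rho)^{-|J|}-1\}.$$
Roughly, $\Lambda$ is $\rho\Phi$ times the mean order of interaction. The next theorem is proved in Appendix C.

**Theorem 2.** *Suppose that (A1) through (A4) hold with $c=1$, $\rho\le1/2$, and $\Phi>0$. Let $r=\rho^2/(1-\rho)^2$. Then*
$$\Delta\ \ge\ \Phi^2-2\min\{2,p^{-2r}\}\,(1+\Phi)\,\Lambda. \tag{1}$$
*With $\vartheta=\log(1-\rho)/\log\rho$,*
$$\Lambda\le\Phi\left[\left(\frac{1-p}{p\,\Phi}\right)^{\vartheta}-1\right]. \tag{2}$$
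*If $\rho\le1/3$, then also $\Lambda\le(1+\Phi)(p^{-7\rho^2}-1)$.*

Inequalities (1) and (2) give a sufficient condition in terms of $p$, $\rho$, and $\Phi$ alone. The last bound shows that, for any fixed $\Phi>0$, we have $\Delta\ge\Phi^2-o(1)$ as $\rho^2\log(1/p)\to0$. Some restriction on $\rho^2\log(1/p)$ is necessary; see Section 4.

### 2.5 Other effect measures and weaker conditions

For a fixed $P$ and small changes, we can compare all smooth effect measures exactly. Consider the following conditions.

*(B1) Small changes:* the changes are $\varepsilon a_i$, $\varepsilon b_i$, and $\varepsilon^2e_i$. The arrays $a=(a_i)$, $b=(b_i)$, and $(e_i)$ are bounded and do not depend on $\varepsilon$. The arrays $a$ and $b$ are independent, and $\mathrm E[e_i\mid a,b]=0$.

*(B2) Proportional second moments:* for some $c>0$ and all $i,j,u,v$, $\mathrm E[a_i(u)a_j(v)]=c\,\mathrm E[b_i(u)b_j(v)]$.

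The changes may now have non-zero means and may be dependent across mechanisms. Let $\mu=P(\cdot\mid Y=1)$ be the law of the causes among cases, and let $\langle\cdot\rangle$ denote averaging over $\mu$. Put
$$\xi_1=\sum_i\langle a_i\rangle,\quad \zeta_1=\sum_i\langle b_i\rangle,\quad f_i(v)=\mathrm E[a_i(v)\xi_1],\quad g_i(v)=\mathrm E[b_i(v)\zeta_1].$$
Assume that $\Phi_a=\mathrm E\xi_1^2$ and $\Phi_b=\mathrm E\zeta_1^2$ are positive. The sums $f=\sum_if_i$ and $g=\sum_ig_i$ measure how susceptible a case is to treatments and to population differences. Define
$$\gamma^*=1+\frac{\operatorname{Cov}_\mu(f,g)-\sum_i\langle f_ig_i\rangle}{\Phi_a\Phi_b},\qquad \nu=\frac{\Phi_b^2}{\sum_i\langle g_i^2\rangle}.$$
We call $\nu$ the *effective number of causes*.

Let $h$ be twice continuously differentiable near $p$, with $h'(p)\neq0$. Transporting the effect on the scale $h$ gives the prediction $\theta_h=h^{-1}\{h(p_{1,1})+h(p_{0,0})-h(p)\}$. Write $\gamma_h=-ph''(p)/h'(p)$. This is $0$ for the risk difference, $1$ for the risk ratio, and $(1-2p)/(1-p)$ for the odds ratio.

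A *rule* is any function $\theta$ of the three observed risks. Its *gain* is
$$\limsup_{\varepsilon\to0}\ \frac{\mathrm{MSE}_D-\mathrm E(p_{0,1}-\theta)^2}{p^2\varepsilon^4\,\Phi_a\Phi_b}.$$
The next theorem and its corollary are proved in Appendix D.

**Theorem 3.** *Suppose that (B1) holds.*

*(i) The gain of $\theta_h$ is a limit and equals $\gamma_h(2\gamma^*-\gamma_h)$. The risk ratio thus has positive gain if and only if $\gamma^*>1/2$.*

*(ii) Under (B2), $\gamma^*\ge1-1/\nu$. The risk ratio thus has positive gain whenever $\nu>2$.*

*(iii) Let $N\ge1$ be an integer and $p\le2^{-N}$. Over systems with $\nu\ge N$ that satisfy (B2), the largest gain that any rule can guarantee is $(1-1/N)^2$. It is attained by $h(t)=t^{1/N}$. The risk ratio guarantees $(1-1/N)^2-1/N^2$.*

Part (i) shows what can go wrong without (B2). For the difference to win, either the same few causes must drive both kinds of change, or the cases susceptible to treatments must tend not to be susceptible to population differences. Part (iii) shows that the best guaranteed scale tends to the logarithm as the number of causes grows.

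The comparison extends to the marginal mean $\mathrm E[Y^1\mid S=0]$. Let $X$ take finitely many values and have a fixed distribution in the target population. Averaging $\theta_R$ over this distribution gives the functional estimated by Wang et al. (2024). Let $\pi(x)\propto p(x)\Pr[X=x\mid S=0]$ sum to one, and define
$$\Gamma(x,x')=\mathrm E[\zeta_1(x)\zeta_1(x')],\qquad g_i^{x'}(x,v)=\mathrm E[b_i(x,v)\zeta_1(x')].$$

**Corollary 1.** *Suppose that (B1) and (B2) hold jointly across strata, with $x$ included in the arguments of the changes. If*
$$\sum_{x,x'}\pi(x)\pi(x')\,\Gamma(x,x')^2\ >\ 2\sum_{x,x'}\pi(x)\pi(x')\sum_i\big\langle g_i^{x'}(x,\cdot)^2\big\rangle_x ,$$
*then, for small $\varepsilon$, the average of $\theta_R$ has smaller mean squared bias than the average of $\theta_D$.*

With a single stratum, this is the condition $\nu>2$.

## 3 A fixed treatment

We now hold the treatment fixed and average over target populations only. The laws of $V$ in the two trial arms are arbitrary. Let $R=p_{1,1}/p$, and define $\Delta$ and $\Phi$ as before.

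*(C1) Independent population changes:* in each arm, the target mechanisms are the trial mechanisms multiplied by $1+b_i$. Within an arm, the $b_i$ are independent, have mean zero, and satisfy (A4) with $\rho\le1$. The changes may differ between arms and be dependent in any way.

*(C2) Purely preventive treatment:* the arms share the first $d-1$ mechanisms and their changes. The outcome mechanism is the same in both populations, and treatment never raises $\Pr[Y=1\mid V_{<d}]$.

Write $\Psi(t)=t^{-2\rho/(1+\rho)}-1$. Lemma A.2 shows that $\Phi\le\Psi(p)$ in every such system. The next theorem is proved in Appendix E.

**Theorem 4.** *Suppose that (C1) holds and $0<R<1$.*

*(i) We have $\Delta>0$ whenever*
$$\Phi>\Big(\frac{2R}{1+R}\Big)^2\,\Psi(pR).$$
*For fixed $R$, as $p\to0$ and $\rho\log(1/p)\to0$, there are systems with $\Delta=0$ whose $\Phi$ is asymptotic to this threshold.*

*(ii) If (C2) also holds, then*
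$$\Phi+\frac{\mathrm{MSE}_R}{p^2R(1-R)}\ \le\ \Psi(p/2).$$

The price of covering every treatment is a threshold of order $\rho\log(1/p)$ instead of $\rho$. By part (ii), variation in baseline risk and error in the transported ratio are bounded jointly. The more baseline risk varies, the smaller is the bound on the error of the ratio.

## 4 Numerical illustration

Let $V_1,\dots,V_N$ be independent fair signs. Let the outcome occur with probability $2^Np$ if all of them equal $1$, and never otherwise. Take
$$a_i=\sqrt{c\rho}\,\sigma_iV_i,\qquad b_i=\sqrt\rho\,\tau_iV_i,\qquad e_i=0,$$
where the $\sigma_i$ and $\tau_i$ are independent fair signs, and leave the outcome mechanism unchanged. We call this the *$N$-cause system*. Direct expansion gives $\Phi=(1+\rho)^N-1$ and
$$\begin{aligned}\mathrm{MSE}_D/p^2&=(1+\rho+c\rho)^N-(1+c\rho)^N-(1+\rho)^N+1,\\ \mathrm{MSE}_R/p^2&=\{(1+c\rho)^N-1\}\Phi-\mathrm{MSE}_D/p^2 .\end{aligned}\tag{3}$$

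Table 1 evaluates these formulas when every cause changes by 20%. The ranking reverses between two and three causes, and inequality (1) detects the reversal.

**Table 1.** The $N$-cause system with $p=0.01$, $\rho=0.04$, and $c=1$. The last four columns are multiplied by $1000$.

| $N$ | $\Phi$ | $\mathrm{MSE}_D/p^2$ | $\mathrm{MSE}_R/p^2$ | $\Delta$ | Bound (1) |
|---|---|---|---|---|---|
| 1 | 0.040 | 0 | 1.60 | −1.60 | −1.92 |
| 2 | 0.082 | 3.20 | 3.46 | −0.26 | −0.97 |
| 3 | 0.125 | 9.98 | 5.61 | 4.38 | 3.21 |
| 4 | 0.170 | 20.77 | 8.08 | 12.69 | 10.98 |
| 6 | 0.265 | 56.24 | 14.16 | 42.08 | 38.98 |

For the same $p$, $\rho$, and $c$, inequalities (1) and (2) show that the ratio wins in *every* system whose baseline risk has coefficient of variation at least $0.46$. For a fixed treatment, Theorem 4 gives the corresponding values $0.48$ when $R=0.5$ and $0.27$ when $R=0.2$.

For $c=1$, formula (3) also gives $\Delta\le2(1+2\rho)^N-(1+\rho)^{2N}$. This is negative once $N>(1+\rho)^2\rho^{-2}\log2$. Taking $p=2^{-N}$ shows that the ratio can lose again when $\log(1/p)$ is of order $\rho^{-2}$. The scale $\rho^2\log(1/p)$ in Theorem 2 is therefore the right one.

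## 5 Discussion

The belief that relative effects transport better can be proved without knowing how the outcome is produced. The argument uses the non-negativity of risk, a symmetry between treatments and population differences, and enough causes. The threshold is stated in terms of baseline risk, whose variation can be studied without a trial, and of the variation of individual causes, which requires substantive knowledge. Because $\Phi\le\Psi(p)\approx2\rho\log(1/p)$, it can be exceeded only for sufficiently uncommon outcomes. This agrees with the practice of applying ratios to the rarer of two events.

The results have limits. They are statements about a model for how populations differ, and, as L. Wang (2022) observed, no ranking is possible without some such model. They compare errors and do not make either transportability condition exact; when there are many separate causal pathways, both errors can be large. Our thresholds do not rank the risk ratio against the odds ratio, whose values of $\gamma_h$ nearly coincide for rare outcomes. Finally, knowledge of how a particular treatment acts should override an average over treatments.

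Estimating $\gamma^*$ from collections of trials, and including the transport error in confidence intervals, are natural next steps.

## Appendix A: Two lemmas

Throughout, put
$$\xi=p_{1,1}/p-1,\qquad \zeta=p_{0,0}/p-1,\qquad \omega=(p_{0,1}-\theta_D)/p .$$
Then $(p_{0,1}-\theta_R)/p=\omega-\xi\zeta$, so
$$\Delta=2\,\mathrm E[\omega\xi\zeta]-\mathrm E[\xi^2\zeta^2].\tag{4}$$

Let $k_i(u,v)=\mathrm E[b_i(u)b_i(v)]$. Viewing $b_i(v)$ as a vector $\phi_i(v)$ in a finite-dimensional subspace of $L^2$, we have $k_i(u,v)=\phi_i(u)\cdot\phi_i(v)$. The vector $\phi_i$ depends only on $v_{\le i}$ and has conditional mean zero under $P_i$. By (A4), $\|\phi_i\|^2\le\rho$ and $|k_i|\le\rho$.

A subscript $J$ on $a$, $b$, or $k$ denotes the product over $i\in J$, and $\phi_J$ is the tensor product. Define
$$m_J=\langle\phi_J\rangle,\qquad t_J(u)=\phi_J(u)\cdot m_J=\sum_vk_J(u,v)\mu(v),\qquad w_J=\|m_J\|^2=\langle t_J\rangle,$$
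$$\Phi(t)=\sum_{J\ne\emptyset}t^{|J|}w_J,\qquad B(c)=\sum_{\substack{I,J\neq\emptyset\\ I\cap J=\emptyset}}c^{|I|}\langle t_It_J\rangle .$$

**Lemma A.1.** *Under (A1) through (A3), the $w_J$ are the variance components of Section 2.4, $\Phi=\Phi(1)$, and $\Delta\ge2B(c)-\Phi(c)\Phi$.*

*Proof.* We have $p_{1,1}/p=\langle\prod(1+a_i)\rangle$ and $p_{0,0}/p=\langle\prod(1+b_i)\rangle$. By (A2) and independence across $i$,
$$\mathrm E[p_{0,1}\mid a,b]/p=\Big\langle\prod_i(1+a_i+b_i)\Big\rangle .$$
Hence
$$\xi=\sum_{I\ne\emptyset}\langle a_I\rangle,\qquad\zeta=\sum_{J\ne\emptyset}\langle b_J\rangle,\qquad \mathrm E[\omega\mid a,b]=\sum_{\substack{I,J\neq\emptyset\\ I\cap J=\emptyset}}\langle a_Ib_J\rangle .$$
The middle sum is the Hoeffding decomposition of $\zeta$, and $\mathrm E\langle b_J\rangle^2=w_J$.

By (A1), a product of values of $a_i$ and $b_i$ has mean zero if it contains exactly one value of $a_i$, or exactly one value of $b_i$. Thus $\mathrm E[\langle a_Ib_J\rangle\langle a_{I'}\rangle\langle b_{J'}\rangle]$ vanishes unless $I'=I$ and $J'=J$. In that case it equals $c^{|I|}\langle t_It_J\rangle$, because $I$ and $J$ are disjoint. So $\mathrm E[\omega\xi\zeta]=B(c)$.

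Likewise, $\mathrm E[\xi^2\zeta^2]=\sum_{I,J\neq\emptyset}\mathrm E[\langle a_I\rangle^2\langle b_J\rangle^2]$. A term is zero if some $i\in I\cap J$ satisfies the second alternative in (A1). Otherwise it equals $c^{|I|}w_Iw_J$. Hence $\mathrm E[\xi^2\zeta^2]\le\Phi(c)\Phi$, and (4) completes the proof. ∎

**Lemma A.2.** *Let $Q=\prod_iQ_i(v_i\mid v_{<i})$. Let $\psi_i(v_{\le i})$ be vectors with conditional mean zero under $Q_i$ and $\|\psi_i\|^2\le s$, where $0<s\le1$. If $0\le F\le M$ and $\mathrm E_QF=1$, then*
$$\sum_J\|\mathrm E_Q[F\psi_J]\|^2\le M^{2s/(1+s)} .$$
*In particular, for $0<t\le1/\rho$,*
$$1+\Phi(t)\le p^{-2t\rho/(1+t\rho)}.\tag{5}$$

*Proof.* Bonami's two-point inequality states that, for $0\le s\le1$ and real $m,n$,
$$(m^2+sn^2)^{1/2}\le\big(\tfrac12|m+n|^{1+s}+\tfrac12|m-n|^{1+s}\big)^{1/(1+s)} .$$

First consider one variable and any $F\ge0$. Choose a unit vector $z$ with $z\cdot\mathrm E_Q[F\psi]=\|\mathrm E_Q[F\psi]\|$. Draw a sign $\sigma$ whose conditional mean given the variable is $z\cdot\psi/\sqrt s$. The sign is fair, and
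$$\mathrm E_Q[F\mid\sigma]=\mathrm E_QF+\sigma\,\|\mathrm E_Q[F\psi]\|/\sqrt s .$$
The two-point inequality and Jensen's inequality give
$$(\mathrm E_QF)^2+\|\mathrm E_Q[F\psi]\|^2\le\|F\|_{1+s}^2.\tag{6}$$

For $d$ variables, the sum in the lemma equals
$$\sum_{u,v}Q(u)Q(v)F(u)F(v)\prod_i\{1+\psi_i(u)\cdot\psi_i(v)\},$$
and every factor is non-negative. Sum over $u_d$ and $v_d$. By Cauchy–Schwarz and (6), applied under each of the two conditional laws, the result is at most the same expression in $d-1$ variables with $F$ replaced by $\mathrm E_Q[F^{1+s}\mid V_{<d}]^{1/(1+s)}$. Iterating gives the bound $\|F\|_{1+s}^2\le M^{2s/(1+s)}$.

For (5), take $Q=P$, $F=Y/p$, and $\psi_i=\sqrt t\,\phi_i$. ∎

## Appendix B: Proof of Theorem 1

(i) Let $W_j=\sum_{|J|=j}w_J$. Inequality (5) at $t=1/(\rho L)$ gives $1+\Phi(t)\le e^2$. Hence
$$W_j\le e^2(\rho L)^j .\tag{7}$$
Write $B(c)=\sum_{j,l\ge1}c^jB_{jl}$, where $B_{jl}$ sums $\langle t_It_J\rangle$ over disjoint pairs with $|I|=j$ and $|J|=l$.

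For the leading term, write $t_i=t_{\{i\}}$. We have $\sum_i\langle t_i\rangle=W_1$ and $t_i^2\le\rho\,w_{\{i\}}$. By Jensen's inequality,
$$B_{11}=\Big\langle\Big(\sum_it_i\Big)^2\Big\rangle-\sum_i\langle t_i^2\rangle\ \ge\ W_1^2-\rho W_1 .$$

For the other terms, disjointness gives $\langle t_It_J\rangle=m_{I\cup J}\cdot(m_I\otimes m_J)$, after ordering the tensor factors. So $|\langle t_It_J\rangle|\le(w_{I\cup J}w_Iw_J)^{1/2}$. By Cauchy–Schwarz and (7),
$$|B_{jl}|\le\Big\{\binom{j+l}{j}W_{j+l}\Big\}^{1/2}(W_jW_l)^{1/2}\le e^3(\sqrt2\,\rho L)^{j+l}.$$
Since $c^{j-1}\le\max(1,c)^{j+l-2}$ and $\delta\le1/4$,
$$\sum_{j+l\ge3}c^{j-1}|B_{jl}|\le2e^3(\rho L)^2\sum_{n\ge3}(n-1)(\sqrt2\,\delta)^{n-2}=O(\rho^2L^2\delta).$$
Here and below, the implied constants are absolute.

By (7), $W_1=O(\rho L)$, and both $\Phi(c)/c$ and $\Phi$ equal $W_1+O(\rho L\delta)$. Lemma A.1 now yields
$$\Delta/c\ \ge\ W_1^2-2\rho W_1-O(\rho^2L^2\delta)\ \ge\ \Phi^2-2\rho\Phi-O(\rho^2L^2\delta).$$
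This is the stated inequality. If $\Phi>(2+CL^2\delta)\rho$, then $\Phi(\Phi-2\rho)>2C\rho^2L^2\delta$, so $\Delta>0$.

(ii) Take the $2$-cause system of Section 4. It is well defined because $4p\le1$ and $\sqrt\rho+\sqrt{c\rho}\le1$. It has $\Phi=2\rho+\rho^2$, and (3) gives
$$\Delta=c\rho^2\{4-(2+c\rho)(2+\rho)\}<0 .\qquad∎$$

## Appendix C: Proof of Theorem 2

For $J\subseteq\{1,\dots,d\}$, define
$$K^J(u,v)=\prod_{i\notin J}\{1+k_i(u,v)\},\qquad G_J(u)=\sum_vk_J(u,v)K^J(u,v)\mu(v).$$
Write $G=G_\emptyset$, which is positive, and $Z=\langle G\rangle=1+\Phi$. Also define
$$H(u)=\sum_{v,v'}\mu(v)\mu(v')\prod_i\{1+k_i(u,v)+k_i(u,v')\}.$$
Expanding the product gives $\langle H\rangle=1+2\Phi+B(1)$. By Lemma A.1,
$$\Delta\ge\Phi^2+2\{\langle H\rangle-Z^2\}.\tag{8}$$

The identity $1+k+k'=(1+k)(1+k')-kk'$ gives $H=\sum_J(-1)^{|J|}G_J^2$. Also $H\ge0$, because $\rho\le1/2$. Therefore
$$H\ge G^2(1-\Omega),\qquad\text{where}\quad \Omega=\min\Big\{1,\ \sum_{J\ne\emptyset}G_J^2/G^2\Big\}.\tag{9}$$
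We bound $\Omega$ on average, then pointwise, and then combine the two bounds.

*Step 1: $\langle G\Omega\rangle\le\Lambda$.* Fix $J$, and put
$$n(u)=\sum_vK^J(u,v)\mu(v),\qquad \Pi F(u)=\frac1{n(u)}\sum_vK^J(u,v)F(v)\mu(v).$$
The kernel $K^J$ is symmetric and has positive entries. It is positive semidefinite by the Schur product theorem. Thus $\Pi$ is a self-adjoint, positive semidefinite Markov operator on $L^2(n\mu)$, and its spectrum lies in $[0,1]$. Applying $\Pi^2\preceq\Pi$ to each coordinate of $\phi_J$ gives
$$\langle n\,\|\Pi\phi_J\|^2\rangle\le\langle n\,\phi_J\cdot\Pi\phi_J\rangle=\langle G_J\rangle .$$
Now $G_J=n\,\phi_J\cdot\Pi\phi_J$, $\|\phi_J\|^2\le\rho^{|J|}$, and $G\ge(1-\rho)^{|J|}n$. Hence
$$\langle G_J^2/G\rangle\le\Big(\frac\rho{1-\rho}\Big)^{|J|}\langle G_J\rangle=\Big(\frac\rho{1-\rho}\Big)^{|J|}\sum_{I\supseteq J}w_I .$$
Summing over non-empty $J$ gives $\sum_Iw_I\{(1-\rho)^{-|I|}-1\}=\Lambda$.

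*Step 2: $\Omega(u)\le\eta:=\min\{1,p^{-2r}-1\}$ whenever $G(u)\ge1$.* Fix $u$. The functions
$$Q_i(v_i\mid v_{<i})=P_i(v_i\mid v_{<i})\{1+k_i(u,v)\}$$
are conditional probability laws. Under them, $\psi_i(v)=k_i(u,v)/\{1+k_i(u,v)\}$ has conditional mean zero, and $\psi_i^2\le r\le1$. For $F=Y/\{pG(u)\}$ we have $\mathrm E_Q[F\psi_J]=G_J(u)/G(u)$. In particular $\mathrm E_QF=1$, and $F\le1/p$. Lemma A.2 gives $\sum_JG_J^2/G^2\le p^{-2r}$, which proves the claim.

*Step 3: combining the bounds.* We claim that, pointwise,
$$(G-Z)^2\ \ge\ \Omega\,G\,\{G-(1+\eta)Z\}.\tag{10}$$
This is clear if $G\le(1+\eta)Z$. Otherwise $G>1$, so $\Omega\le\eta$ by Step 2. Writing $G=(1+\eta+y)Z$ with $y>0$, inequality (10) follows from
$$(\eta+y)^2-\eta y(1+\eta+y)=\eta^2+(1-\eta)(\eta y+y^2)\ge0 .$$

Inequalities (9) and (10) give $H\ge2ZG-Z^2-(1+\eta)Z\,G\Omega$. Averaging and using Step 1,
$$\langle H\rangle\ge Z^2-(1+\eta)Z\Lambda .$$
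Substituting this in (8) proves (1).

*Step 4: bounds on $\Lambda$.* We have $\Lambda=\Phi\{1/(1-\rho)\}-\Phi$. By Hölder's inequality, both $\Phi(t)$ and $1+\Phi(t)$ are log-convex functions of $\log t$.

Since $1/(1-\rho)=(1/\rho)^\vartheta$ with $0<\vartheta\le1$,
$$\Phi\{1/(1-\rho)\}\le\Phi^{1-\vartheta}\,\Phi(1/\rho)^\vartheta .$$
By (5), $\Phi(1/\rho)\le(1-p)/p$. This proves (2).

If $\rho\le1/3$, put $\lambda=-\log(1-\rho)\le1.22\rho$. Interpolating between $t=1$ and $t=e$, and using (5),
$$Z+\Lambda\le Z^{1-\lambda}\{1+\Phi(e)\}^{\lambda}\le Z\,p^{-2e\rho\lambda}\le Z\,p^{-7\rho^2}.\qquad∎$$

## Appendix D: Proofs of Theorem 3 and Corollary 1

*Proof of Theorem 3.* (i) Expanding the finite products gives, uniformly over the changes,
$$\xi=\varepsilon\xi_1+O(\varepsilon^2),\qquad\zeta=\varepsilon\zeta_1+O(\varepsilon^2),\qquad\omega=\varepsilon^2\Big(\omega_2+\sum_i\langle e_i\rangle\Big)+O(\varepsilon^3),$$
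where $\omega_2=\sum_{i\ne j}\langle a_ib_j\rangle$. Taylor's theorem gives $(\theta_h-\theta_D)/p=\gamma_h\varepsilon^2\xi_1\zeta_1+o(\varepsilon^2)$, again uniformly. Since $\mathrm E[e_i\mid a,b]=0$, the gain is
$$\frac{2\gamma_h\,\mathrm E[\omega_2\xi_1\zeta_1]-\gamma_h^2\,\mathrm E[\xi_1^2\zeta_1^2]}{\Phi_a\Phi_b}.$$
By the independence of $a$ and $b$, we have $\mathrm E[\xi_1^2\zeta_1^2]=\Phi_a\Phi_b$ and
$$\mathrm E[\omega_2\xi_1\zeta_1]=\sum_{i\neq j}\langle f_ig_j\rangle=\langle fg\rangle-\sum_i\langle f_ig_i\rangle=\gamma^*\Phi_a\Phi_b .$$
The last equality uses $\langle f\rangle=\Phi_a$ and $\langle g\rangle=\Phi_b$.

(ii) Under (B2), $f_i=cg_i$ and $\Phi_a=c\Phi_b$. Hence
$$\gamma^*=1+\operatorname{Var}_\mu(g)/\Phi_b^2-1/\nu\ \ge\ 1-1/\nu .$$

(iii) The scale $h(t)=t^{1/N}$ has $\gamma_h=1-1/N$. By (i) and (ii), its gain is at least $(1-1/N)^2$, and the gain of the risk ratio is at least $1-2/N$.

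For the converse, take the $N$-cause system with $c=1$ and $\rho=\varepsilon^2$. It has $\nu=\Phi_a=\Phi_b=N$ and $\gamma^*=1-1/N$. The observed risks are in one-to-one correspondence with $\xi_1=\sum\sigma_i$ and $\zeta_1=\sum\tau_i$. By exchangeability,
$$\mathrm E[\omega_2\mid\xi_1,\zeta_1]=\mathrm E\Big[\sum_{i\ne j}\sigma_i\tau_j\ \Big|\ \xi_1,\zeta_1\Big]=(1-1/N)\,\xi_1\zeta_1 .$$
The best rule is the conditional mean of $p_{0,1}$ given the observed risks. It improves on $\theta_D$ by
$$p^2\,\mathrm E\{\mathrm E[\omega\mid\xi_1,\zeta_1]^2\}=p^2\varepsilon^4(1-1/N)^2\Phi_a\Phi_b+O(\varepsilon^5).$$
No rule therefore has gain above $(1-1/N)^2$ in this system. ∎

*Proof of Corollary 1.* Up to a common positive factor, the two biases are $\sum_x\pi(x)\omega(x)$ and $\sum_x\pi(x)\{\omega(x)-\xi(x)\zeta(x)\}$. As in part (i) above, the difference of their mean squares, divided by $\varepsilon^4$, converges to
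$$c\sum_{x,x'}\pi(x)\pi(x')\Big[2\sum_{i\ne j}\big\langle g_i^{x'}g_j^{x'}\big\rangle_x-\Gamma(x,x')^2\Big].$$
Because $\langle\sum_ig_i^{x'}\rangle_x=\Gamma(x,x')$, Jensen's inequality shows that the bracket is at least $\Gamma(x,x')^2-2\sum_i\langle(g_i^{x'})^2\rangle_x$. The limit is thus positive under the stated condition. ∎

## Appendix E: Proof of Theorem 4

(i) Put $\zeta'=p_{0,1}/p_{1,1}-1$. The errors of $\theta_D$ and $\theta_R$ are $p(R\zeta'-\zeta)$ and $pR(\zeta'-\zeta)$. Therefore
$$\Delta=(1-R)\{(1+R)\Phi-2R\,\mathrm E[\zeta\zeta']\}.\tag{11}$$
Applying (5) with $t=1$ to the treated arm gives $\mathrm E\zeta'^2\le\Psi(pR)$. By Cauchy–Schwarz, $\mathrm E[\zeta\zeta']\le\{\Phi\,\Psi(pR)\}^{1/2}$, and the first claim follows.

For sharpness, let $V_1,\dots,V_{d-1}$ be independent fair signs. In both arms, take $b_i=\sqrt\rho\,\tau_iV_i$, with the same independent fair signs $\tau_i$. Put $T=(d-1)^{-1/2}\sum_iV_i$, and let $z$ be the upper $4pR$ quantile of the standard normal law. Choose $d$ so large that $\Pr[T\ge z]\ge3pR$. With $\kappa=2R/(1+R)$, define the outcome probabilities under treatment and control by
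$$q_1=\frac{pR\,1\{T\ge z\}}{\Pr[T\ge z]},\qquad q_0=\frac\kappa R\,q_1+(1-\kappa)p .$$
For small $p$, we have $0\le q_1\le q_0\le2/3+p\le1$, and the trial risks are $pR$ and $p$. Moreover, $\zeta=\kappa\zeta'$, so $\Delta=0$ by (11).

Keeping only the first-order variance components of $\zeta'$, and using symmetry,
$$\Phi=\kappa^2\,\mathrm E\zeta'^2\ \ge\ \kappa^2\rho\sum_i\mathrm E[V_i\mid T\ge z]^2=\kappa^2\rho\,\mathrm E[T\mid T\ge z]^2\ \ge\ \kappa^2\rho z^2 .$$
In the stated limit, $z^2\sim2\log(1/p)$ and $\Psi(pR)\sim2\rho\log(1/p)$. Since also $\Phi\le\kappa^2\Psi(pR)$, the value of $\Phi$ is asymptotic to the threshold.

(ii) Let $q_1\le q_0$ be the two outcome mechanisms. The function $q_0-q_1$ takes values in $[0,1]$ and has mean $p(1-R)$ in the trial. Let $\zeta''$ be the relative change in its mean between the trial and the target. Then $\zeta=R\zeta'+(1-R)\zeta''$, and the error of $\theta_R$ is $pR(1-R)(\zeta'-\zeta'')$. Hence
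$$\Phi+\frac{\mathrm{MSE}_R}{p^2R(1-R)}=\mathrm E\zeta^2+R(1-R)\,\mathrm E(\zeta'-\zeta'')^2=R\,\mathrm E\zeta'^2+(1-R)\,\mathrm E\zeta''^2 .$$
Lemma A.2 gives $\mathrm E\zeta'^2\le\Psi(pR)$ and $\mathrm E\zeta''^2\le\Psi\{p(1-R)\}$. With $\lambda=2\rho/(1+\rho)\le1$, the right-hand side is therefore at most
$$p^{-\lambda}\{R^{1-\lambda}+(1-R)^{1-\lambda}\}-1\ \le\ (p/2)^{-\lambda}-1=\Psi(p/2),$$
by concavity. ∎
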